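\documentclass{amsart}
\usepackage{amssymb}

\title[Functional equations and the mixed pentagon equation]
{Functional equations of multiple polylogarithms and the mixed pentagon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}
\begin{abstract}
Furusho proved that Enriquez' mixed pentagon equation implies the generalized
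double shuffle relation. We show that, at every level $N$, the equation is
equivalent to the validity at roots of unity of all power series identities
among multiple polylogarithms with triangular monomial arguments. Group-likeness
is a consequence and need not be assumed. We then determine exactly how far the
cyclotomic Grothendieck--Teichm\"uller equations are from implying the
distribution relations. Finally we prove that, for every $N>3$ divisible by $2$
or $3$, they do not imply all motivic relations, even when the distribution
relations and all equations of higher levels are added.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
Multiple $L$-values are the values at $N$-th roots of unity of the multiple
polylogarithms
\begin{equation}\label{Li}
\Li_{k_1,\dots,k_d}(z_1,\dots,z_d)=\sum_{0<n_1<\dots<n_d}
\frac{z_1^{n_1}\cdots z_d^{n_d}}{n_1^{k_1}\cdots n_d^{k_d}} .
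\end{equation}
Let $U\fF_{N+1}$ be the ring of non-commutative power series in $A$ and
$B_\gamma$ ($\gamma\in\mu_N$) over a commutative $\Q$-algebra. For
$h=\sum_W c_W(h)W$ in this ring put
\[
L_h(k_1,\dots,k_d;\zeta_1,\dots,\zeta_d)=(-1)^d
c_{A^{k_d-1}B_{\zeta_d}A^{k_{d-1}-1}B_{\zeta_{d-1}\zeta_d}\cdots
A^{k_1-1}B_{\zeta_1\cdots\zeta_d}}(h).
\]
If $h$ is the cyclotomic Drinfel'd associator, these are the shuffle regularized
multiple $L$-values. Furusho \cite{F2}, extending \cite{F1}, proved that a
group-like $h$ with $c_{B_1}(h)=0$ satisfies the generalized double shuffle
relation as soon as it satisfies Enriquez' mixed pentagon equation
\eqref{pentagon} with a group-like $g$.

The double shuffle relation comes from one particular family of identities among
the series \eqref{Li}. Our main theorem replaces it by all identities of the
following shape, and the implication then becomes an equivalence.

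\begin{defn}
A \emph{triangular monomial} with \emph{top variable} $x_j$ is a monomial
\[
\gamma\,x_1^{a_1}\cdots x_{j-1}^{a_{j-1}}x_j
\qquad(\gamma\in\mu_N,\ j\geqslant1,\ a_i\geqslant0).
\]
For a Laurent monomial $z$ with coefficient in $\mu_N$, write $\bar z$ for its
value at $x_1=x_2=\dots=1$. The series \eqref{Li} is \emph{triangular} if each
product $m_i=z_iz_{i+1}\cdots z_d$ is a triangular monomial. It then belongs to
$\Q(\mu_N)[[x_1,x_2,\dots]]$. Let $i\leqslant d+1$ be minimal such that
$(k_l,\bar z_l)=(1,1)$ for $i\leqslant l\leqslant d$. The series is \emph{tame}
if $m_i,\dots,m_d$ have the same top variable. This is no condition when
$(k_d,\bar z_d)\neq(1,1)$, that is, in the convergent case.
\end{defn}

\begin{thm}\label{main}
Let $N\geqslant1$ and let $h\in U\fF_{N+1}$ be any series with constant term $1$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $h$ satisfies the mixed pentagon equation \eqref{pentagon} with some
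series $g\in U\fF_2$.
\item[(ii)] $h$ is group-like, $c_A(h)=0$, and every polynomial identity over
$\Q$ among tame triangular polylogarithms remains true when each
$\Li_{\mathbf k}(z_1,\dots,z_d)$ is replaced by
$L_h(\mathbf k;\bar z_1,\dots,\bar z_d)$.
\end{enumerate}
\end{thm}

The theorem of \cite{F2}, without its two group-likeness assumptions, is a
special case.

\begin{cor}\label{dsh}
If $h$ satisfies {\rm(i)} and $c_{B_1}(h)=0$, then $h$ is group-like and
satisfies the generalized double shuffle relation \eqref{double shuffle}.
\end{cor}

One would like to replace (ii) by ``all motivic relations''. The distribution
relations are not triangular, so we first measure their failure. Let
$\mathfrak{grtm}(N)\supset\mathfrak{grtmd}(N)$ be the Lie algebras of Enriquez'
groups $GRTM_{(\bar1,1)}(N)\supset GRTMD_{(\bar1,1)}(N)$, the second being cut out
by the distribution relations. Let $\fn(N)\supset\fn^D(N)$ be the kernels of
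their projections to $\mathfrak{grt}_1$. A subscript $w$ denotes the part of
weight $w$.

\begin{thm}\label{old}
For $d\mid N$, the substitution $\iota_{Nd}$ given by $A\mapsto A$ and
$B_\gamma\mapsto\sum_{\eta^{N/d}=\gamma}B_\eta$ embeds $\fn(d)$ into $\fn(N)$.
For all $N\geqslant1$ and $w\geqslant2$,
\[
\fn_w(N)=\bigoplus_{d\mid N}\iota_{Nd}\,\fn^D_w(d).
\]
\end{thm}

Let $\fg(N)\subset\mathfrak{grtmd}(N)$ be the image of the Lie algebra of the
unipotent part of the motivic Galois group of $\Z[\mu_N,1/N]$. Whether this
inclusion is an equality is asked in \cite{F2} and \cite{EF}. It is one for
$N=2$ by Hirose \cite{H}, and for $N=1$ by the recent proof of the
Deligne--Drinfeld conjecture \cite{O,W}. In general it is not.

\begin{thm}\label{negative}
Let $N>3$ be divisible by $2$ or by $3$. Then $\fg(N)\neq\mathfrak{grtmd}(N)$.
More precisely, for every multiple $M$ of $N$ the image of
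$\mathfrak{grtmd}(M)\to\mathfrak{grtmd}(N)$ contains an element of weight $3$
which is not in $\fg(N)$.
\end{thm}

So at these levels, which include $N=4,6,8$, the conclusion of theorem \ref{main}
cannot be strengthened to all motivic relations. This remains so if one adds the
octagon equation, the special action condition and the distribution relations,
at level $N$ or at any higher level. We do not settle the levels $N=3$ and
$N>1$ prime to $6$. Nor do we know whether (i) implies the non-triangular
identities whose arguments are monomials with coefficient $1$.

We mention the closest earlier work. For $N=1$, Furusho \cite{F3} proved that for
commutator group-like series the pentagon equation is equivalent to the
confluence relations of Hirose and Sato \cite{HS}, and Hirose \cite{H} derived
confluence relations from \eqref{pentagon} for $N=2$. Our lemma \ref{fibre} is a
form of that mechanism for all $N$. We iterate it, expanding in one variable at a
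time as in \cite{Br}. For $N=1$, Markarian has given an equation equivalent to
the double shuffle relation \cite{M1}, and relations equivalent to the pentagon
equation from which he also derives group-likeness \cite{M2}. Zhao \cite{Z}
found that the double shuffle and distribution relations are incomplete at
certain levels, beginning with $N=4$ in weight $3$; see also \cite{Au}. Our proof
of theorem \ref{negative} uses Goncharov's description of depth two by triangles
\cite{G}. The relations that we violate are of the kind of the generalized
doubling relation of \cite{BBV} and of the relations of \cite{CRR}.

In \S\ref{sec pentagon} we recall the mixed pentagon equation, and in
\S\ref{sec polylog} we introduce generating series of triangular polylogarithms.
Change of level is treated in \S\ref{sec level} and depth two in
\S\ref{sec depth}. The theorems are proved in \S\ref{sec proofs}, using three
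lemmas which are postponed to \S\ref{sec aux}.

\section{Mixed pentagon equation}\label{sec pentagon}
We use the objects of \cite{E}, with indices written multiplicatively: our
$B_\gamma$ and $t^{ij}_\gamma$ are the $B(a)$ and $t(a)^{ij}$ of \cite{F2}, where
$\gamma=\exp(-2\pi\sqrt{-1}\,a/N)$. The completed Lie algebra $\ft_{4,N}$ has
generators $t^{1i}$ and $t^{ij}_\gamma=t^{ji}_{1/\gamma}$ and relations
\[
[t^{ij}_\alpha,t^{ik}_{\alpha\beta}+t^{jk}_\beta]=
[t^{1i}+t^{1j}+t^{ij},t^{ij}_\gamma]=
[t^{1i},t^{1j}+t^{ij}]=[t^{1i},t^{jk}_\gamma]=0,
\]
where $\{i,j,k\}=\{2,3,4\}$ and $t^{ij}=\sum_\gamma t^{ij}_\gamma$. Put
\[
a=t^{12},\qquad u_\gamma=t^{23}_\gamma,\qquad v_\gamma=t^{24}_\gamma .
\]
We write $h(X,Y_\gamma)$ for the image of $h$ under $A\mapsto X$ and
$B_\gamma\mapsto Y_\gamma$ for all $\gamma$. The \emph{mixed pentagon equation} is
\begin{equation}\label{pentagon}
h^{1,2,34}h^{12,3,4}=g^{2,3,4}h^{1,23,4}h^{1,2,3}
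\end{equation}
in $U\ft_{4,N}$, where $g^{2,3,4}=g(u_1,t^{34}_1)$ and
\begin{align*}
h^{1,2,34}&=h(a,u_\gamma+v_\gamma),&
h^{12,3,4}&=h(t^{13}+t^{23},t^{34}_\gamma),\\
h^{1,23,4}&=h(a+t^{13}+t^{23},v_\gamma+t^{34}_\gamma),&
h^{1,2,3}&=h(a,u_\gamma).
\end{align*}

The kernel $\mathfrak f$ of the map $\ft_{4,N}\to\ft_{3,N}$ which forgets the
index $2$ is free on $a,u_\gamma,v_\gamma$ \cite{E}. This map has a section whose
image $\mathfrak s$ is generated by $t^{13}+t^{23}$, $t^{14}+t^{24}$ and the
$t^{34}_\gamma$. Hence $\ft_{4,N}=\mathfrak f\rtimes\mathfrak s$ acts on
$\cU=U\mathfrak f$, with $\mathfrak f$ acting by left multiplication and
$\mathfrak s$ by derivations. Both are coderivations, so group-like elements of
$U\ft_{4,N}$ preserve the set of group-like elements of $\cU$. By the defining
relations, $t^{13}+t^{23}$ and $t^{34}_\gamma$ act by the derivations $\theta_0$
and $\theta_\gamma$ which kill $a$ and satisfy
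\begin{equation}\label{theta}
\begin{gathered}
\theta_0u_\alpha=[u_\alpha,a],\qquad
\theta_0v_\beta=\Bigl[\sum_\alpha u_\alpha,v_\beta\Bigr],\\
\theta_\gamma u_\alpha=-\theta_\gamma v_{\alpha\gamma}
=[u_\alpha,v_{\alpha\gamma}].
\end{gathered}
\end{equation}
Thus $h^{1,23,4}$ acts by $h(D_0,D_\gamma)$, where $D_0=a+\theta_0$ and
$D_\gamma=v_\gamma+\theta_\gamma$. We put
\[
\Xi_h=h(D_0,D_\gamma)\bigl(h(a,u_\gamma)\bigr)\in\cU .
\]

We also recall the double shuffle relation \cite{R}. Let $\mathfrak H$ be the
$\Q$-vector space spanned by the words $y_{k_d,\zeta_d}\cdots y_{k_1,\zeta_1}$,
on which $L_h$ is a linear form. It carries the harmonic product $*$, dual to the
coproduct
\[
\Delta_*Y_{n,\zeta}=Y_{n,\zeta}\otimes1+1\otimes Y_{n,\zeta}
+\sum_{\substack{k+l=n,\ k,l\geqslant1\\ \alpha\beta=\zeta}}
Y_{k,\alpha}\otimes Y_{l,\beta}
\]
on series in the dual letters $Y_{n,\zeta}$. Regard $L_h$ as such a series, and
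put
\[
h_*=\exp\Bigl(\sum_{n\geqslant1}\frac{(-1)^n}{n}c_{A^{n-1}B_1}(h)Y_{1,1}^n\Bigr)
\cdot L_h .
\]
The \emph{generalized double shuffle relation} is
\begin{equation}\label{double shuffle}
\Delta_*(h_*)=h_*\widehat\otimes h_* .
\end{equation}

\section{Triangular multiple polylogarithms}\label{sec polylog}
Let $I$ be a finite set of triangular monomials in $x_1,\dots,x_r$. Let $\cU_I$
be the ring of series in the letters $a$ and $X_m$ ($m\in I$), and put
$\cV_I=\cU_I/\cU_Ia$. Coefficients are extended as needed. For a word
$W=a^{k_d-1}X_{m_d}\cdots a^{k_1-1}X_{m_1}$ put
\[
\ell(W)=(-1)^d\Li_{k_1,\dots,k_d}(m_1/m_2,\dots,m_{d-1}/m_d,m_d).
\]
This is the iterated integral from $0$ to $1$ in which $a$ stands for $dt/t$ and
$X_m$ for $d\log(1-mt)$. So $\ell$ is multiplicative for the shuffle product on
words not ending in $a$. We shall compare the two series
\[
\cE_I=\sum_W\ell(W)W\in\cV_I,\qquad
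h_I=h\Bigl(a,\sum_{\bar m=\gamma}X_m\Bigr)\in\cU_I .
\]
The replacement in theorem \ref{main}\,(ii) sends $\ell(W)$ to $c_W(h_I)$.

Suppose $r\geqslant1$, and write $I=I'\sqcup I''$, where $I''$ consists of the
monomials with top variable $z=x_r$. In the following formulas $m$ ranges over
$I'$ and $n$ over $I''$. Define derivations $\vartheta_0$ and $\vartheta_{m,n}$ of
$\cU_I$ by
\begin{gather*}
\vartheta_0X_m=[X_m,a],\qquad
\vartheta_0X_n=\Bigl[\sum_mX_m,X_n\Bigr],\\
\vartheta_{m,n}X_m=-\vartheta_{m,n}X_n=[X_m,X_n],
\end{gather*}
the other letters being killed. Let $R=I''\cup\{n/m\}$. Its elements are Laurent
monomials of degree one in $z$. For $\mu\in R$ and $\gamma\in\mu_N$ put
\[
\nabla_0=a+\vartheta_0,\qquad
\nabla_\mu=X_\mu+\sum_{n/m=\mu}\vartheta_{m,n},\qquad
\nabla^\gamma=\sum_{\bar\mu=\gamma}\nabla_\mu ,
\]
with $X_\mu=0$ if $\mu\notin I''$. These operators descend to $\cV_I$. The
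operator $\nabla_0$ commutes with left multiplication by $a$ and by the $X_m$, and
$\nabla_0(1)=a$. So it kills $\cV_{I'}\subset\cV_I$.

Let $j\colon\cU\to\cU_I$ be the algebra homomorphism given by
\[
j(a)=a,\qquad j(u_\gamma)=\sum_{\bar m=\gamma}X_m,\qquad
j(v_\gamma)=\sum_{\bar n=\gamma}X_n .
\]
The operator $\nabla^\gamma$ is left multiplication by $j(v_\gamma)$ plus the
derivation
\[
X_m\mapsto[X_m,j(v_{\bar m\gamma})],\qquad
X_n\mapsto[X_n,j(u_{\bar n/\gamma})].
\]
Comparing with \eqref{theta}, we get
\begin{gather}
jD_0=\nabla_0j,\qquad jD_\gamma=\nabla^\gamma j,\label{intertwine}\\
[\nabla_0,X_m]=[\nabla^\gamma,X_m]=0
\quad\text{for }m\in I'\text{ with }\bar m=1.\label{commute}
\end{gather}

\section{Change of level}\label{sec level}
Let $\fF_{N+1}$ be the free Lie algebra on $A$ and the $B_\gamma$, and put
$C=-A-\sum B_\gamma$. Let $\tau_\eta$ be the automorphism $A\mapsto A$,
$B_\gamma\mapsto B_{\eta\gamma}$, and let $\kappa$ be the automorphism
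$A\mapsto C$, $B_\gamma\mapsto B_{1/\gamma}$. By the definitions in \cite{E,EF},
$\fn(N)$ is the set of $\psi\in\fF_{N+1}$ with $c_{B_1}(\psi)=0$ such that
\begin{gather}
\psi^{1,2,34}+\psi^{12,3,4}=\psi^{1,23,4}+\psi^{1,2,3},\label{P}\\
\tau_\eta(\psi-\kappa\psi)=\psi-\kappa\psi\qquad(\eta\in\mu_N),\label{O}\\
\sum_\gamma[\tau_\gamma\psi,B_\gamma]+[\psi-\kappa\psi,C]=0.\label{S}
\end{gather}
It is a Lie algebra, whose bracket is, up to sign,
\[
\{\psi,\psi'\}=d_\psi\psi'-d_{\psi'}\psi+[\psi,\psi'] .
\]
Here $d_\psi$ is the derivation with $d_\psi A=0$ and
$d_\psi B_\gamma=[B_\gamma,\tau_\gamma\psi]$.

For a prime $p\mid N$, define $\pi_p,\delta_p\colon\fF_{N+1}\to\fF_{N/p+1}$ by
\[
\pi_pA=pA,\quad\pi_pB_\gamma=B_{\gamma^p};\qquad
\delta_pA=A,\quad
\delta_pB_\gamma=\begin{cases}B_\gamma&(\gamma\in\mu_{N/p}),\\
0&(\text{otherwise}).\end{cases}
\]
Both maps respect $\{\,,\}$, and both send $\fn_w(N)$ to $\fn_w(N/p)$ for
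$w\geqslant2$ \cite{E,EF}. Put $\iota_p=\iota_{N,N/p}$.

\begin{lem}\label{iota}
The map $\iota_p$ sends $\fn(N/p)$ into $\fn(N)$.
\end{lem}

\begin{proof}
The assignment $t^{1i}\mapsto t^{1i}$,
$t^{ij}_\gamma\mapsto\sum_{\eta^p=\gamma}t^{ij}_\eta$ sends $t^{ij}$ to $t^{ij}$.
It sends $[t^{ij}_\alpha,t^{ik}_{\alpha\beta}+t^{jk}_\beta]$ to
\[
\sum_{\eta^p=\alpha,\ \xi^p=\beta}
[t^{ij}_\eta,t^{ik}_{\eta\xi}+t^{jk}_\xi]=0 .
\]
So it defines a morphism $\ft_{4,N/p}\to\ft_{4,N}$, which carries each term of
\eqref{P} for $\psi$ to the same term for $\iota_p\psi$. Equations \eqref{O} and
\eqref{S} are preserved because $\iota_pC=C$, $\kappa\iota_p=\iota_p\kappa$ and
$\tau_\eta\iota_p=\iota_p\tau_{\eta^p}$.
\end{proof}

View the coefficients of a series as functions of the indices $\gamma$. Then
$\delta_p$ is restriction, $\iota_p$ is pull-back along $\gamma\mapsto\gamma^p$,
and $\pi_p$ is summation over the fibres of this map, with a factor $p$ for each
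letter $A$. This gives the following rules.
\begin{itemize}
\item Maps attached to different primes commute.
\item If $p^2\mid N$, then $\delta_p\pi_p=\pi_p\delta_p$ at level $N$, and
$\delta_p\iota_p=\iota_p\delta_p$ at level $N/p$.
\item In weight $w$ we have $\pi_p\iota_p=p^w$.
\item $\Phi_p=\delta_p\iota_p$ is pull-back along the endomorphism
$\gamma\mapsto\gamma^p$ of $\mu_{N/p}$. It has only finitely many distinct powers,
so $p^w-\Phi_p$ is invertible, and its inverse is a polynomial in $\Phi_p$.
\end{itemize}
By the first two rules, the distribution relations in weight $w\geqslant2$ amount
to $\pi_p\psi=\delta_p\psi$ for all primes $p\mid N$. For $N\mid M$, the map
$\mathfrak{grtmd}(M)\to\mathfrak{grtmd}(N)$ is the composite $\delta_{MN}$ of maps
$\delta_p$.

On the weight $w$ part of $\fF_{N+1}$, with $w\geqslant2$, define
\[
e_p=1-\iota_p(p^w-\Phi_p)^{-1}(\pi_p-\delta_p),\qquad
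\nu_p=1-p^{-w}\iota_p\pi_p .
\]
These are the projectors onto $\ker(\pi_p-\delta_p)$ and $\ker\pi_p$, both with
kernel the image of $\iota_p$. In particular $\nu_pe_p=\nu_p$. They preserve
$\fn_w(N)$ and the \emph{depth}, which is the degree in the $B_\gamma$. They
commute with the maps attached to other primes, and with $\delta_{MN}$ whenever
$p\mid N\mid M$.

\section{Depth two}\label{sec depth}
Write the parts of depth one and two of $\psi\in\fF_{N+1}$ as
\[
\sum f_i(\gamma)\,\ad_A^iB_\gamma,\qquad
\sum F_{ij}(\gamma_1,\gamma_2)\,(\ad_A^iB_{\gamma_1})(\ad_A^jB_{\gamma_2}),
\]
and encode them by the functions
\[
f(\gamma,s)=\sum f_i(\gamma)s^i,\qquad
F(\gamma_1,\gamma_2;s_1,s_2)=\sum F_{ij}(\gamma_1,\gamma_2)s_1^is_2^j .
\]
Call $f$ \emph{even} if $f(\gamma^{-1},-s)=f(\gamma,s)$. For a prime $p\mid N$ put
\[
\Delta_pf(\gamma,s)=\sum_{\eta\in\mu_p}f(\eta\gamma,s)-f(\gamma^p,s/p).
\]
The distribution relations in depth one and weight at least two say that
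$\Delta_pf=0$.

We use two known facts about $\fg(N)$. The first is \cite[Th\'eor\`eme 6.8]{DG}.
\begin{enumerate}
\item[(M1)] The kernel of $\psi\mapsto f$ on $\fg(N)$ is $\{\fg(N),\fg(N)\}$. In
weight at least two, the image consists of all even $f$ with $\Delta_pf=0$ for
every $p\mid N$. In weight one, each $f$ in the image is even and satisfies
$\Delta_pf(\gamma,s)=0$ whenever $\gamma^p\neq1$.
\item[(M2)] If $N\mid M$, then $\delta_{MN}\fg(M)=\fg(N)$. Indeed, extension of
scalars is injective on the groups $\mathrm{Ext}^1(\Q(0),\Q(w))$, so it induces a
surjection of unipotent motivic Galois groups.
\end{enumerate}

Let $\psi,\psi'$ have no term $A$ and have even depth one parts $f,f'$. Put
\[
E(\gamma_1,\gamma_2;s_1,s_2)=
f(\gamma_1,s_1)f'(\gamma_2,s_2)-f'(\gamma_1,s_1)f(\gamma_2,s_2).
\]
By the definition of the bracket, the depth two part of $\{\psi,\psi'\}$ is
\begin{multline*}
F(\gamma_1,\gamma_2;s_1,s_2)=E(\gamma_1,\gamma_2;s_1,s_2)\\
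+E(\gamma_2/\gamma_1,\gamma_1;s_2,s_1+s_2)
-E(\gamma_1/\gamma_2,\gamma_2;s_1,s_1+s_2).
\end{multline*}
Fix a homomorphism $\chi\colon\Z^2\to\mu_N$ and a vector $S\in\Q^2$. For linearly
independent $b,b'\in\Z^2$ write $S=s_1b+s_2b'$, and put
$F_\chi(b,b')=F(\chi(b),\chi(b');s_1,s_2)$. Define $E_\chi(b,b')$ in the same way.
It is antisymmetric and does not depend on the signs of $b$ and $b'$. The formula
above becomes
\begin{equation}\label{triangle}
F_\chi(b,b')=E_\chi(b,b')+E_\chi(b',b-b')+E_\chi(b-b',b).
\end{equation}
If $\epsilon\colon\Z^2\to\mu_p$ satisfies $\epsilon(b)\neq1$ and $\epsilon(b')=1$,
then
\begin{equation}\label{defect}
\begin{aligned}
\partial(b,b'):={}&\sum_{l=0}^{p-1}E_{\chi\epsilon^l}(b,b')-E_\chi(pb,b')\\
={}&\Delta_pf(\chi(b),s_1)\,f'(\chi(b'),s_2)
-\Delta_pf'(\chi(b),s_1)\,f(\chi(b'),s_2).
\end{aligned}
\end{equation}

Let $\alpha(\gamma)$ be $1$ if $\gamma$ has exact order $N$ and $0$ otherwise, and
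put $c(\gamma)=\gamma-\gamma^{-1}$.

\begin{lem}\label{functional}
Let $N>3$ be divisible by $2$ or $3$. There is a linear form $H$ on depth two parts
with the following properties.
\begin{enumerate}
\item $H$ vanishes on $\{\fg(N),\fg(N)\}$.
\item $H(\{\psi,\psi'\})\neq0$ if $f(\gamma,s)=\alpha(\gamma)$ and
$f'(\gamma,s)=c(\gamma)s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $N$-th root of unity and $b_1,b_2$ a basis of $\Z^2$.

\emph{Suppose that $N$ is even}, and take $p=2$. Put $P=b_1+b_2$, $Q=b_1-b_2$ and
\[
\epsilon(b_1)=\epsilon(b_2)=-1,\qquad\chi(b_1)=\zeta,\quad\chi(b_2)=1,\qquad S=b_2 .
\]
Define
\[
H=\sum_{l=0}^1\bigl(F_{\chi\epsilon^l}(b_1,b_2)-F_{\chi\epsilon^l}(b_1,-b_2)\bigr)
+F_\chi(P,Q)-F_\chi(P,-Q).
\]
On a bracket, \eqref{triangle} gives
\[
H=\partial(b_1,P)-\partial(b_1,Q)+\partial(b_2,Q)-\partial(b_2,P).
\]
The last two terms cancel by \eqref{defect}, since $\chi(P)=\chi(Q)$ and both have
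$(s_1,s_2)=(1,0)$. The first two have $(s_1,s_2)=(-1,1)$ and $(1,-1)$, and they
involve $\Delta_2$ only at $\zeta$. As $\zeta^2\neq1$, (1) follows from (M1). In
case (2) we have $\Delta_2f(\zeta,s)=1+\alpha(-\zeta)$ and
$\Delta_2f'(\zeta,s)=-c(\zeta^2)s/2$. Hence
\[
H=c(\zeta)\bigl(2+2\alpha(-\zeta)-\zeta-\zeta^{-1}\bigr)\neq0 .
\]

\emph{Suppose that $N$ is odd}, and take $p=3$. Put $b_3=-b_1-b_2$ and
$P_i=b_i-b_{i+1}$, with indices modulo $3$. Then $P_1+P_2+P_3=0$ and
$P_i-P_{i-1}=3b_i$. Let $\epsilon$ send all three $b_i$ to the same primitive cube
root of unity, and put
\[
\chi(b_1)=\chi(b_2)=\zeta,\quad\chi(b_3)=\zeta^{-2},\qquad S=b_1 .
\]
For a triple $(b_i)$ with sum zero, let
$T_\chi(b)=F_\chi(b_1,-b_2)-\sum_iF_\chi(b_i,b_{i+1})$. Define
\[
H=\sum_{l=0}^2T_{\chi\epsilon^l}(b)-T_\chi(P).
\]
On a bracket, \eqref{triangle} gives
\begin{align*}
T_\chi(b)&=\sum_i\bigl(E_\chi(b_i,P_i)-E_\chi(b_{i+1},P_i)\bigr),\\
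T_\chi(P)&=\sum_i\bigl(E_\chi(3b_i,P_i)-E_\chi(3b_{i+1},P_i)\bigr).
\end{align*}
So $H=\sum_i\bigl(\partial(b_i,P_i)-\partial(b_{i+1},P_i)\bigr)$. Each $\chi(b_i)$
has order $N>3$, so (1) follows from (M1).

In case (2), $\alpha$ vanishes at the $\chi(P_i)$, which are $1$, $\zeta^3$ and
$\zeta^{-3}$. Moreover $\Delta_3f(\chi(b_i),s)$ is the number $\lambda>0$ of
primitive $N$-th roots in $\zeta\mu_3$. If $S=\rho_ib_i+\rho_i'b_{i+1}$, then the
coefficient of $P_i$ in $S$ is $-\rho'_i$ in the basis $(b_i,P_i)$ and $\rho_i$ in
the basis $(b_{i+1},P_i)$. We have $\rho_2+\rho_2'=-2$ and $\rho_3+\rho_3'=1$.
Hence
\[
H=-\lambda\sum_i(\rho_i+\rho_i')\,c(\chi(P_i))=3\lambda\,c(\zeta^3)\neq0 .\qedhere
\]
\end{proof}

\section{Proofs of main theorems}\label{sec proofs}

\begin{proof}[Proof of theorem \ref{main}]
(i)$\Rightarrow$(ii). By lemma \ref{grouplike}, $h$ is group-like and
$h(A,0)=1$. By lemma \ref{fibre},
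\begin{equation}\label{key}
\Xi_h=\Gamma(u_1,v_1)\,h(a,u_\gamma+v_\gamma)
\end{equation}
for a group-like series $\Gamma$ with $\Gamma(u_1,0)=\Gamma(0,v_1)=1$.

Let $I$ be a finite set of triangular monomials in $x_1,\dots,x_r$. Let $\xi_i$ be
the sum of the $X_m$ such that $\bar m=1$ and $m$ has top variable $x_i$. Put
\[
\Gamma_i=\Gamma(\xi_1+\dots+\xi_{i-1},\xi_i),\qquad
h_I^\natural=\Gamma_1\cdots\Gamma_r\,h_I .
\]
Applying $j$ to \eqref{key} and using \eqref{intertwine}, we get
$h(\nabla_0,\nabla^\gamma)h_{I'}=\Gamma_rh_I$. By \eqref{commute}, left
multiplication by $\Gamma_1\cdots\Gamma_{r-1}$ commutes with
$h(\nabla_0,\nabla^\gamma)$. Hence
\begin{equation}\label{recursion}
h_I^\natural=h(\nabla_0,\nabla^\gamma)\,h_{I'}^\natural .
\end{equation}

Let $\Lambda$ be a finite $\Q$-linear combination of coefficients of words not
ending in $a$. We claim that $\Lambda(\cE_I)=0$ implies $\Lambda(h_I^\natural)=0$,
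and we use induction on $r$. For $r=0$, both series are equal to $1$ in $\cV_I$.
Let $r\geqslant1$. For a word $V$ in the letters $a$ and $X_\mu$ ($\mu\in R$), let
$\nabla_V$ be the corresponding product of the operators $\nabla_0$ and
$\nabla_\mu$. By lemma \ref{expansion},
\[
0=\Lambda(\cE_I)=\sum_V\ell(V)\,\Lambda(\nabla_V\cE_{I'}),
\]
the sum being over words not ending in $a$. The $\ell(V)$ are hyperlogarithms in
$z$ attached to distinct words, with the distinct non-zero singular points
$z/\mu$. So they are linearly independent over any field of constants \cite{C}.
The factors $\Lambda(\nabla_V\cE_{I'})$ do not involve $z$, so they all vanish. By
the induction hypothesis, $\Lambda(\nabla_Vh^\natural_{I'})=0$. This also holds when
$V$ ends in $a$, because $\nabla_0$ kills $\cV_{I'}$. The claim now follows from
\eqref{recursion}.

The series $h_I^\natural$ is group-like. So the claim says that
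$\ell(W)\mapsto c_W(h_I^\natural)$ is a well defined ring homomorphism on the
$\Q$-algebra spanned by the $\ell(W)$. Every word occurring in
$\Gamma_1\cdots\Gamma_r-1$ consists of letters $X_m$ with $\bar m=1$, and involves
at least two different top variables. If $\ell(W)$ is tame, no such word is a
prefix of $W$, and therefore $c_W(h_I^\natural)=c_W(h_I)$. This proves (ii).

(ii)$\Rightarrow$(i). Take $r=2$, $I'=\mu_Nx_1$ and $I''=\mu_Nx_1x_2$. Then $j$ is
an isomorphism, and $R=\mu_Nx_2\cup\mu_Nx_1x_2$ consists of triangular monomials
with top variable $x_2$. Let $W$ be a word of $\cU\simeq\cU_I$ which does not begin
with $u_1$ or $v_1$ and does not end in $a$. The coefficient of $W$ in lemma
\ref{expansion} is the identity
\[
\ell(W)=\sum_{V,W'}c_W(\nabla_VW')\,\ell(V)\,\ell(W'),
\]
where $W'$ runs over the words of $\cV_{I'}$. All polylogarithms in it are tame.
By (ii), \eqref{intertwine} and $\nabla_0\cV_{I'}=0$, it follows that
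$c_W(h(a,u_\gamma+v_\gamma))=c_W(\Xi_h)$.

Let $\Gamma(u_1,v_1)$ be obtained from $\Xi_h\cdot h(a,u_\gamma+v_\gamma)^{-1}$ by
putting all letters other than $u_1,v_1$ equal to $0$. The two sides of \eqref{key}
are then group-like. They have the same coefficients at the words $W$ above, at
the words in $u_1,v_1$ alone, and at the word $a$. These words generate the shuffle
algebra, so \eqref{key} holds. Lemma \ref{fibre} gives (i).
\end{proof}

\begin{proof}[Proof of corollary \ref{dsh}]
Let $\mathfrak H^0\subset\mathfrak H$ be the subalgebra spanned by the words not
beginning with $y=y_{1,1}$. Let $(l_e,\eta_e)\neq(1,1)$, and expand
\[
\Li_{k_1,\dots,k_d}(\zeta_1,\dots,\zeta_{d-1},\zeta_dx_2)\,
\Li_{l_1,\dots,l_e}(\eta_1,\dots,\eta_{e-1},\eta_ex_1)
\]
by the harmonic product. All terms are triangular. If the last argument of a term
involves $x_2$, then all its monomials $m_i$ have top variable $x_2$. Otherwise its
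last entry is $(l_e,\eta_ex_1)$. So all terms are tame, and theorem \ref{main}
gives $L_h(w*w')=L_h(w)L_h(w')$ for $w\in\mathfrak H$ and $w'\in\mathfrak H^0$.

The rest is the standard argument of \cite{IKZ,AK}. Since $Y_{1,1}$ is primitive,
left multiplication by it is the transpose of a derivation of $\mathfrak H$, which
kills $\mathfrak H^0$. So also $h_*(w*w')=h_*(w)L_h(w')$. As $\mathfrak H$ is the
polynomial ring $\mathfrak H^0[y]$, there is a character $L'$ of $\mathfrak H$
extending $L_h|_{\mathfrak H^0}$ with $L'(y)=0$. We have $L_h(y^n)=0$ for
$n\geqslant1$, and Newton's identity reads
\[
\sum_{n\geqslant0}y^nT^n
=\exp_*\Bigl(\sum_{n\geqslant1}\frac{(-1)^{n-1}}ny_{n,1}T^n\Bigr).
\]
Hence $h_*$ and $L'$ agree on the words $y^n$. These span $\mathfrak H$ over
$\mathfrak H^0$, so $h_*=L'$, which is \eqref{double shuffle}.
\end{proof}

\begin{proof}[Proof of theorem \ref{old}]
The first statement follows from lemma \ref{iota} and $\pi_p\iota_p=p^w$. For a set
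$\Sigma$ of primes, let $\fn_w^\Sigma(N)$ be the subspace of $\fn_w(N)$ on which
$\pi_q=\delta_q$ for all $q\in\Sigma$ dividing $N$. Let $p\notin\Sigma$ divide $N$.
The maps entering $e_p$ commute with $\pi_q$ and $\delta_q$ for $q\in\Sigma$.
Therefore
\[
\fn_w^\Sigma(N)=\fn_w^{\Sigma\cup\{p\}}(N)\oplus\iota_p\,\fn_w^\Sigma(N/p).
\]
Iterating this gives
$\fn_w^\Sigma(N)=\bigoplus_{p^i\mid N}\iota_p^i\,\fn_w^{\Sigma\cup\{p\}}(N/p^i)$.
Now start with $\Sigma=\emptyset$ and add the prime factors of $N$ one at a time.
\end{proof}

\begin{proof}[Proof of theorem \ref{negative}]
All spaces concerned are defined over $\Q$, so we may work over $\C$. The products
below run over the primes $p\mid N$.

The element $\beta=\sum_{\gamma\in\mu_N}c(\gamma)[A,B_\gamma]$ is killed by every
$\pi_p$. The element $\prod e_p\,\beta$ has depth one, is even, and satisfies the
distribution relations. By (M1) it is the depth one part of an element of
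$\fg_2(N)$. By (M2) we can write that element as $\delta_{MN}\sigma'$ with
$\sigma'\in\fg_2(M)$. Since $\mathfrak{grt}_1$ vanishes in weight two,
$\sigma'\in\fn^D_2(M)$. Put
\[
\sigma_M=\prod\nu_p\,\sigma'\in\fn_2(M),\qquad\sigma_N=\delta_{MN}\sigma_M .
\]
Then $\pi_p\sigma_N=0$ for all $p\mid N$, and the depth one part of $\sigma_N$ is
$\prod\nu_pe_p\,\beta=\beta$.

Let $\omega$ be the sum of the $B_\gamma$ over the $\gamma$ of exact order $N$. Its
coefficient function is even, so \eqref{P}--\eqref{S} hold for it by inspection.
Thus $\omega$ lies in $\fn_1(N)$ and in $\fn_1(M)$. Put
\[
\psi_M=\prod e_p\,\{\omega,\sigma_M\}\in\fn_3(M).
\]
It satisfies $\pi_p\psi_M=\delta_p\psi_M$ for $p\mid N$ by construction. If $q$
divides $M$ but not $N$, then $\pi_q$ and $\delta_q$ agree on $\omega$ and on
$\sigma_M$, and hence on $\psi_M$. So $\psi_M\in\mathfrak{grtmd}(M)$.

At level $N$ we have $\delta_p\omega=0$ and $\pi_p\sigma_N=0$ for all $p\mid N$. So
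$\{\omega,\sigma_N\}$ is killed by all $\delta_p$ and $\pi_p$, and is fixed by all
$e_p$. Therefore
\[
\delta_{MN}\psi_M=\prod e_p\,\{\omega,\sigma_N\}=\{\omega,\sigma_N\}.
\]
This element has no depth one part. If it belonged to $\fg(N)$, it would belong to
$\{\fg(N),\fg(N)\}$ by (M1). This contradicts lemma \ref{functional}.
\end{proof}

\section{Auxiliary lemmas}\label{sec aux}
It remains to prove the three lemmas used for theorem \ref{main}.

\begin{lem}\label{grouplike}
Suppose that $h$ has constant term $1$ and satisfies \eqref{pentagon} with some
series $g$. Then $h$ is group-like and $h(A,0)=1$.
\end{lem}

\begin{proof}
The relations of $\ft_{4,N}$ are commutators, so we may add a central variable $T$
to the image of a generator under any morphism. Take the morphism which forgets the
index $2$, modified by $t^{12}\mapsto T$. It turns \eqref{pentagon} into
\[
h(T,0)\,h(A,B_\gamma)=g(0,B_1)\,h(A+T,B_\gamma)\,h(T,0).
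\]
Putting $T=0$ gives $g(0,B_1)=1$. So $h(A+T,B_\gamma)=h(A,B_\gamma)$, and in
particular $h(T,0)=1$.

Let $p_4,p_3\colon\ft_{4,N}\to\fF_{N+1}$ be the morphisms which forget the index
$4$, respectively $3$, and kill the central element of $\ft_{3,N}$. Thus
\begin{align*}
p_4&\colon a\mapsto A,\quad u_\gamma\mapsto B_\gamma,\quad
t^{13}+t^{23}\mapsto-A,\quad v_\gamma,t^{34}_\gamma\mapsto0,\\
p_3&\colon a\mapsto A,\quad v_\gamma\mapsto B_\gamma,\quad
t^{13},u_\gamma,t^{34}_\gamma\mapsto0 .
\end{align*}
Apply the algebra homomorphism $(p_4\otimes p_3)\circ\Delta$ to \eqref{pentagon}.
By the previous paragraph, the five factors go to
\[
\Delta h,\qquad1,\qquad g(B_1,0)\otimes1,\qquad1\otimes h,\qquad h\otimes1 .
\]
So $\Delta h=g(B_1,0)h\otimes h$. The counit on the second factor gives
$g(B_1,0)=1$.
\end{proof}

\begin{lem}\label{fibre}
Let $h$ be group-like with $h(A,0)=1$. Then \eqref{pentagon} holds for some $g$ if
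and only if $\Xi_h=\Gamma(u_1,v_1)\,h(a,u_\gamma+v_\gamma)$ for some series $\Gamma$
in two variables. In this case $\Gamma$ is group-like and
$\Gamma(u_1,0)=\Gamma(0,v_1)=1$.
\end{lem}

\begin{proof}
Assume \eqref{pentagon}, so that $g$ has constant term $1$. Let both sides act on
$1\in\cU$. As $h^{12,3,4}\cdot1=1$, we get
\[
\Xi_h=g(u_1,\theta_1)^{-1}\bigl(h(a,u_\gamma+v_\gamma)\bigr).
\]
The derivation $\theta_1$ kills $a$ and all $u_\gamma+v_\gamma$, and it preserves
the ring of series in $u_1,v_1$. So $\Xi_h$ has the required form.

Now assume that $\Xi_h$ has this form. It is group-like, hence so is $\Gamma$. By
\eqref{theta}, the two-sided ideals $(u)$ and $(v)$, generated by all $u_\gamma$ and
by all $v_\gamma$, are stable under $D_0$ and the $D_\gamma$. Modulo $(v)$ the
$D_\gamma$ vanish, so $\Xi_h\equiv h(a,u_\gamma)$. Modulo $(u)$ the derivations
$\theta_0$ and $\theta_\gamma$ vanish, so $\Xi_h\equiv h(a,v_\gamma)$. Hence
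$\Gamma(u_1,0)=\Gamma(0,v_1)=1$.

Put $g(A,B)=\Gamma(A,-A-B)^{-1}$. The element $u_1+v_1+t^{34}_1$ commutes with its
three summands, and $\log\Gamma$ has no linear term. So
$g^{2,3,4}=\Gamma(u_1,v_1)^{-1}$. The group-like element
$g^{2,3,4}h^{1,23,4}h^{1,2,3}(h^{12,3,4})^{-1}$ becomes $1$ when the index $2$ is
forgotten. So it lies in $\exp\mathfrak f$, and is equal to its own action on
$1\in\cU$. That action is $\Gamma^{-1}\Xi_h=h^{1,2,34}$, which proves
\eqref{pentagon}.
\end{proof}

\begin{lem}\label{expansion}
In the notation of \S\ref{sec polylog}, let $K$ be the field of fractions of
$\C[[x_1,\dots,x_{r-1}]]$. Then
\[
\cE_I=\sum_V\ell(V)\,\nabla_V\cE_{I'}
\]
holds in $\cV_I$ with coefficients in $K[[z]]$. Here $V$ runs over the words in $a$
and the $X_\mu$ $(\mu\in R)$ which do not end in $a$.
\end{lem}

\begin{proof}
Let $\cE(t)$ be obtained from $\cE_I$ by multiplying every monomial of $I$ by $t$.
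Put $\rho_\mu=\mu t/(\mu t-1)$. With $m\in I'$ and $n\in I''$, define operators on
$\cV_I$ by
\begin{align*}
\Omega_t&=a+\sum_m\rho_mX_m+\sum_n\rho_nX_n,\\
\Omega_z&=\nabla_0+\sum_n\rho_nX_n+\sum_{m,n}\frac n{n-m}\,\vartheta_{m,n}.
\end{align*}
Then $t\partial_t\cE(t)=\Omega_t\cE(t)$ and $\cE(0)=1$. Clearly
$z\partial_z\Omega_t=t\partial_t\Omega_z$. In $[\Omega_z,\Omega_t]$ the terms
$[a,X_n]$ and $[X_n,X_{n'}]$ cancel. What remains is left multiplication by
\[
\sum_{m,n}\Bigl(\rho_n-\rho_m\rho_n+\frac n{n-m}(\rho_m-\rho_n)\Bigr)[X_m,X_n].
\]
This vanishes, because
\[
\frac n{n-m}(\rho_m-\rho_n)=\frac{nt}{(mt-1)(nt-1)}=\rho_n(\rho_m-1).
\]
So $(z\partial_z-\Omega_z)\cE(t)$ is a power series solution of
$t\partial_tY=\Omega_tY$. Its constant term is $-\nabla_0(1)$, which is zero in
$\cV_I$. Since $k-a$ is invertible for every integer $k\geqslant1$, this solution
is zero.

The coefficient of $t^k$ in $\cE(t)$ has order at least $k$ in $x_1,\dots,x_r$. So
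after clearing denominators we may put $t=1$, and we get
\[
z\partial_z\cE_I=
\Bigl(\nabla_0+\sum_{\mu\in R}\frac\mu{\mu-1}\nabla_\mu\Bigr)\cE_I,
\qquad\cE_I|_{z=0}=\cE_{I'} .
\]
Every $\mu\in R$ has degree one in $z$, and $\nabla_0\cE_{I'}=0$. Hence
$\sum_V\ell(V)\nabla_V\cE_{I'}$ solves the same equation with the same constant
term. As $k-\nabla_0$ is invertible for $k\geqslant1$, the two solutions are equal.
\end{proof}

\end{document}
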